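# Towers of BPS states for movable curve classes on Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a Calabi–Yau threefold. The weak gravity conjecture predicts infinitely many BPS states along each rational ray of the cone of movable curves of $Y$. We prove this prediction, for the vanishing cycle cohomology of moduli of one-dimensional sheaves, on all interior rays and on all boundary rays of positive volume. In a closed subcone of the interior, all but finitely many integral classes carry BPS states, and their number grows faster than any polynomial. In two examples we account for every rational ray of the cone.

**Contents.** 1. Introduction. 2. BPS cohomology and rigid line bundles on surfaces. 3. Rigid line bundles on nef and big surfaces. 4. Non-vanishing of BPS cohomology for movable classes. 5. Examples: two threefolds of Picard number two. Appendix A. Interior movable classes are squares.

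## 1. Introduction

The weak gravity conjecture comes in several strengths. It may ask for one sufficiently charged particle (see [AMNV]), for an infinite tower of them in each charge direction (see [AJNS]), or for one at each site of a sublattice (see [HRR]).

For M-theory on a Calabi–Yau threefold $Y$, the charges are the classes $\beta\in H_2(Y,\mathbb Z)$, and the BPS particles are those counted by Gopakumar and Vafa [GV]. Their space of states has been modelled by Hosono–Saito–Takahashi [HST], Kiem–Li [KL] and Maulik–Toda [MT]. We use the last model,
$$\mathrm{BPS}_\beta:=H^*(M_\beta,\phi_\beta).$$
Here $M_\beta$ is the moduli space of stable one-dimensional sheaves of class $\beta$ and Euler characteristic $1$, and $\phi_\beta$ is its perverse sheaf of vanishing cycles. The Euler characteristic of $\mathrm{BPS}_\beta$ is the sheaf-theoretic genus zero Gopakumar–Vafa invariant.

Let $\mathrm{Mov}(Y)$ be the cone of movable curves, dual to the cone of pseudo-effective divisors [BDPP]. Alim, Heidenreich and Rudelius [AHR] argued that BPS black holes exist in the directions of this cone. The tower conjecture then predicts a positive answer to the following question: *does every rational ray of $\mathrm{Mov}(Y)$ contain infinitely many classes with BPS states?*

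Apart from classes in the fibres of a fibration (see [CMWW]), the evidence consists mainly of computations of Gopakumar–Vafa invariants up to a finite degree. See [AHR], [GHMMR], and Vafa–Wu–Xu [VWX], who conjecture that every integral movable class is populated. By [BDPP], a multiple of an interior rational class is represented by a curve. This does not answer the question, since a non-zero perverse sheaf may have no cohomology.

Our answer uses two notions. First, put
$$\mathcal A(Y):=\{P^2\mid P\text{ is a nef and big real class on a threefold obtained from }Y\text{ by flops}\}.$$
These are the charges whose attractor equation has a solution of positive volume. The set $\mathcal A(Y)$ is contained in $\mathrm{Mov}(Y)$ and contains its interior (Appendix A).

Second, $\phi_\beta$ depends on an orientation, which we take to be *admissible* (Definition 2.1). The Calabi–Yau orientations required in [MT] are admissible. If $H^1(Y,\mathbb Z/2)=0$, so is the canonical orientation of Joyce–Upmeier [JU].

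**Theorem 1.1** (see Theorem 4.1). *Let $Y$ be a Calabi–Yau threefold. For any admissible orientations, the following hold.*

1. *Let $\mathcal K$ be a closed cone with $\mathcal K\setminus\{0\}$ in the interior of $\mathrm{Mov}(Y)$, and let $r\ge0$. Then $\dim\mathrm{BPS}_\beta\ge\|\beta\|^r$ for all but finitely many integral classes $\beta\in\mathcal K$.*
2. *For every integral class $\beta\in\mathcal A(Y)$, there is $k\geq 1$ such that $\mathrm{BPS}_{jk\beta}\ne0$ for all $j\ge1$.*

*If $H^1(Y,\mathbb Z/2)=0$, the first statement holds for arbitrary orientations.*

The first statement gives the sublattice conjecture on each such $\mathcal K$, and the full lattice version on $\mathcal K$ up to finitely many exceptions.

The theorem has two limits. It does not cover the boundary rays outside $\mathcal A(Y)$, which are orthogonal to a non-zero movable divisor class and are expected to come from fibrations. It also concerns the spaces of states: we do not prove that the signed Gopakumar–Vafa invariants are non-zero.

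The proof has three steps.

1. Suppose that a line bundle $L$ on a surface $S\subset Y$ prevents $S$ from moving. If $L$ is positive enough, the Jacobians of the smooth curves of $|L|$ form an open subset $\mathcal J$ of $M_\beta$. The image of $H_c^*(\mathcal J)\to H^*(\mathcal J)$ is a subquotient of $\mathrm{BPS}_\beta$, whatever the rest of $M_\beta$ looks like. We bound this image from below by counting holomorphic forms on a symmetric power of $S$.
2. We construct such pairs $(S,L)$ with $S$ in a multiple of any nef and big class. For ample classes this is due to Voisin [V92, V06]. We follow the outline of her argument, with different proofs of its two estimates.
3. Near a class of $\mathcal A(Y)$, we factor curve classes as products of two divisors on a birational model, and apply the first two steps.

Forms on symmetric powers of surfaces go back to Mumford [Mu]. Surfaces made rigid by a flux appear in the counting of D4-brane states (see [DM]).

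Sections 2, 3 and 4 carry out the three steps, and their main results are Theorems 2.5, 3.2 and 4.1. Section 3 does not involve BPS cohomology and can be read on its own. Section 5 contains examples. Appendix A recalls why interior classes belong to $\mathcal A(Y)$.

**Notation 1.2.** A Calabi–Yau threefold is a smooth complex projective threefold with $K_Y\simeq\mathcal O_Y$ and $H^1(\mathcal O_Y)=0$. Hence $\mathrm{Pic}(Y)=H^2(Y,\mathbb Z)$. We fix a norm on $H_2(Y,\mathbb R)$. An integral class belongs to a cone if its real image does.

A *model* of $Y$ is a threefold $Y'$ obtained by finitely many flops. It is again a Calabi–Yau threefold [Ko]. We denote by $U$ the open set on which all these flops are isomorphisms. Its complements in $Y$ and $Y'$ have dimension at most one, so $U$ identifies $H_i(Y,\mathbb Z)$ with $H_i(Y',\mathbb Z)$ for $i\le2$.

## 2. BPS cohomology and rigid line bundles on surfaces

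### 2.1. BPS cohomology

We recall some facts from [BBDJS, Theorem 6.9], [BBJ] and [MT, §§2–3]. The scheme $M_\beta$ is a projective fine moduli space with a d-critical structure. Its virtual canonical bundle $K^{\rm vir}$ is the line bundle on $M_\beta^{\rm red}$ with fibres $\det R\mathrm{Hom}(F,F)$. An *orientation* is a square root $K^{1/2}$ of $K^{\rm vir}$, and it determines $\phi_\beta$.

On a smooth open subscheme $\mathcal J\subset M_\beta$, Serre duality identifies $K^{\rm vir}$ with $K_{\mathcal J}^{\otimes2}$. There we have
$$\phi_\beta|_{\mathcal J}=\varepsilon[\dim\mathcal J],$$
where $\varepsilon$ is the sign local system of the isomorphisms $K^{1/2}\simeq K_{\mathcal J}$ whose square is this identification.

**Definition 2.1.** An orientation is *admissible* if $K^{1/2}$ is trivial on $\mathrm{Pic}^g(C)\subset M_\beta$ for every smooth connected curve $C\subset Y$ of class $\beta$, where $g$ is the genus of $C$.

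A Calabi–Yau orientation in the sense of [MT] is trivial on all fibres of the Hilbert–Chow map, so it is admissible.

**Remark 2.2.** Joyce and Upmeier [JU] construct a square root on the stack of all coherent sheaves which is compatible with extensions. For a family of exact sequences $0\to F_1\to F\to F_2\to0$, it satisfies
$$K^{1/2}(F)\simeq K^{1/2}(F_1)\otimes K^{1/2}(F_2)\otimes\det R\mathrm{Hom}(F_1,F_2).$$
If $H^1(Y,\mathbb Z/2)=0$, this orientation is admissible.

Indeed, $K^{\rm vir}$ is trivial on $\mathrm{Pic}^g(C)$, because $\mathcal Ext^i(F,F)=\Lambda^iN_{C/Y}$. So $K^{1/2}$ is 2-torsion there, and it suffices to test it on an Abel–Jacobi curve $x\mapsto F_1(x)$. In the formula above, the first factor is constant. The second comes from a 2-torsion line bundle on $Y$, so it is trivial. The third is trivial because $F_1$ has rank zero and trivial determinant on $Y$.

### 2.2. Main theorem for rigid line bundles

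**Definition 2.3.** Let $i:S\hookrightarrow Y'$ be a smooth connected surface in a Calabi–Yau threefold. A line bundle on $S$ is *rigid* if it extends to no non-trivial first order deformation of $S$ in $Y'$.

Tensoring with a line bundle of $Y'$ preserves rigidity.

**Assumption 2.4.** The threefold $Y'$ is a model of $Y$. The smooth connected surface $S\subset Y'$ satisfies $H^1(\mathcal O_S)=0$ and $p:=h^0(K_S)\ge1$, and $S\setminus U$ is finite. The line bundle $L$ on $S$ is rigid, big and globally generated, and $L-K_S$ is nef and big.

We put $n:=\dim|L|$ and $\beta:=i_*c_1(L)$. We denote by $g$ the arithmetic genus of the curves of $|L|$.

**Theorem 2.5.** *Under Assumption 2.4, for any admissible orientation of the moduli space $M_\beta$ of $Y$, we have*
$$\dim\mathrm{BPS}_\beta\ \ge\ \binom{n+p-1}{n}.$$

The proof is given in §2.5.

### 2.3. An open subset of the moduli space

**Lemma 2.6.** *For any $C\in|L|$ and any line bundle $F$ on $C$, the spaces $\mathrm{Ext}^k_{Y'}(F,F)$, for $k=0,1,2,3$, have dimensions $1,\ n+g,\ n+g,\ 1$.*

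*Proof.* Kawamata–Viehweg vanishing gives $H^1(-L)=0$ and $H^1(K_S-L)=0$. In particular $h^0(\mathcal O_C)=1$ and $h^1(\mathcal O_C)=g$.

Let $\widetilde C$ be a first order deformation of $C$ in $Y'$. The corresponding section of $N_{C/Y'}$ projects to a section of $N_{S/Y'}|_C=K_S|_C$. As $H^1(K_S-L)=0$, the latter lifts to a section $\xi$ of $N_{S/Y'}$. The deformation $\widetilde S$ defined by $\xi$ contains $\widetilde C$, and by flatness $\widetilde C$ is a Cartier divisor on it. So $L$ extends to $\widetilde S$, and $\xi=0$ by rigidity.

Hence $H^0(N_{C/Y'})=H^0(L|_C)$, which has dimension $n$. Since $C$ is a local complete intersection, there is an exact sequence
$$0\to H^1(\mathcal O_C)\to\mathrm{Ext}^1_{Y'}(F,F)\to H^0(N_{C/Y'})\to0.$$
Serre duality gives the two remaining dimensions. ∎

Choose a dense affine open subset $B\subset|L|$ of smooth connected curves contained in $U$. Let $\mathcal C\to B$ be the universal curve, and let $\pi:\mathcal J\to B$ be its relative Picard variety of degree $g$.

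The morphism $\mathcal J\to M_\beta$ is injective, and $\mathcal J$ is smooth of dimension $n+g$. By Lemma 2.6, the tangent spaces of $M_\beta$ along the image also have dimension $n+g$. So $M_\beta$ is smooth there, and $\mathcal J$ is an open subscheme of $M_\beta$.

### 2.4. Triviality of the orientation local system

The orientation is given on $Y$, while the complete system $|L|$ lives on $Y'$. We compare them with a parity lemma. It rests on the symmetry given by Serre duality, as does the construction of square roots in [NO].

**Lemma 2.7.** *Let $\mathfrak o$ be the local ring of a point on a smooth complex curve. Let $E$ and $G$ be perfect complexes on $Y\times\mathrm{Spec}\,\mathfrak o$ whose generic fibres are identified. Then the lattices $\det R\mathrm{Hom}(E,E)$ and $\det R\mathrm{Hom}(G,G)$ differ by an even power of a uniformizer.*

*Proof.* After multiplication by a power of the uniformizer, the identification extends to a morphism $G\to E$. This rescaling does not change the induced identification of endomorphisms. The cone $T$ is supported on the closed fibre, and its class is the push-forward of some $\tau\in K(Y)$. Consider
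$$R\mathrm{Hom}(G,G)\longrightarrow R\mathrm{Hom}(G,E)\longleftarrow R\mathrm{Hom}(E,E).$$
Up to shift, the cones of these maps are $R\mathrm{Hom}(G,T)$ and $R\mathrm{Hom}(T,E)$. Each map changes the determinant lattice by the alternating sum of the lengths of the cohomology of its cone.

Let $G_0,E_0$ be the derived closed fibres. Up to sign, the two sums are $\chi(G_0,\tau)$ and $\chi(\tau,E_0)=-\chi(E_0,\tau)$. The closed fibre has trivial normal bundle, so $T$ restricts to zero in $K(Y)$, and $[E_0]=[G_0]$. The two sums therefore agree up to sign. ∎

**Proposition 2.8.** *The local system $\varepsilon$ on $\mathcal J$ is trivial.*

*Proof.* Both $K^{1/2}$ and $K_{\mathcal J}$ are trivial on the fibres of $\pi$, which are compact and connected. So $\varepsilon$ is trivial on these fibres, and $\varepsilon=\pi^*\varepsilon_B$ for a local system $\varepsilon_B$ on $B$.

Let $\ell\simeq\mathbb P^1$ be a general pencil in $|L|$. The map $\pi_1(\ell\cap B)\to\pi_1(B)$ is onto. It is thus enough to show that $\varepsilon_B$ has no monodromy around any point $b\in\ell$.

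The pencil has a base point $x$, at which two general members meet transversally. All members are then smooth at $x$. The sheaves $\mathcal O_{C_t}(gx)$, $t\in\ell$, give a flat family $F$ on $Y'$ over $\mathfrak o=\mathcal O_{\ell,b}$. By Lemma 2.6, the modules $\mathrm{Ext}^k(F,F)$ are free. If $e$ generates $\det\mathrm{Ext}^1(F,F)^*$, Serre duality shows that $e^2$ generates $\det R\mathrm{Hom}(F,F)$.

A threefold flop induces a derived equivalence whose kernel is the structure sheaf of the fibre product over the contraction [Br, Ch]. Composing these equivalences and extending scalars to $\mathfrak o$, we transform $F$ into a perfect complex $G$ on $Y\times\mathrm{Spec}\,\mathfrak o$ with $R\mathrm{Hom}(G,G)=R\mathrm{Hom}(F,F)$. The equivalence is the identity on objects supported in $U$, so $G$ and $F$ have the same generic fibre.

Since $M_\beta$ is proper, this generic fibre also extends to a family $E$ of stable sheaves on $Y$. Let $s$ generate the pull-back of $K^{1/2}$ to $\mathfrak o$. Then $s^2$ generates $\det R\mathrm{Hom}(E,E)$. By Lemma 2.7, we have $s^2=ae^2$ with $a$ of even order at $b$. The double cover defining $\varepsilon_B$ is obtained by adjoining $\sqrt a$, so it is unramified at $b$. ∎

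### 2.5. Proof of Theorem 2.5

Write $H^*_!$ for the image of $H_c^*\to H^*$. As $\mathcal J$ is open in the compact space $M_\beta$, the natural map for $\mathcal J$ factors as
$$H^*_c(\mathcal J,\phi_\beta)\to H^*(M_\beta,\phi_\beta)\to H^*(\mathcal J,\phi_\beta).$$
Proposition 2.8 then gives $\dim\mathrm{BPS}_\beta\ge\dim H^*_!(\mathcal J,\mathbb Q)$.

**Step 1.** *If $X$ is the $n$-th relative symmetric power of $\mathcal C\to B$, then $\dim H^*_!(\mathcal J)\ge\dim H_!^{2n}(X)$.*

Let $\mathbb V$ be the local system of the groups $H^1(C,\mathbb Q)$ on $B$. Since $B$ is smooth and affine of dimension $n$, the groups $H^k_!$ of any local system on $B$ vanish for $k\ne n$.

The maps from $\mathcal J$ and $X$ to $B$ are smooth and projective, so their derived direct images split by Deligne's theorem. With Macdonald's formula [Ma] for the cohomology of symmetric powers of a curve, we get
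$$H^*_!(\mathcal J)\simeq\bigoplus_kH^n_!(B,\Lambda^k\mathbb V),\qquad H^{2n}_!(X)\simeq\bigoplus_{j\ge0}H^n_!(B,\Lambda^{n-2j}\mathbb V).$$
The second sum is part of the first.

**Step 2.** *The variety $X$ is birational to $\mathrm{Sym}^nS$.*

Both are irreducible of dimension $2n$. For $C\in B$, the restriction of $H^0(S,L)$ to $C$ has dimension $n$. Hence $n$ general points of $C$ lie on no other member of $|L|$, and $X\to\mathrm{Sym}^nS$ is generically injective.

**Step 3.** *Conclusion.*

Let $\overline X$ be a smooth projective compactification of $X$. It is birational to the Hilbert scheme $S^{[n]}$, so
$$H^{2n,0}(\overline X)\simeq\mathrm{Sym}^nH^0(K_S).$$
The boundary $\overline X\setminus X$ has dimension less than $2n$, so its cohomology has $F^{2n}=0$. Therefore any $\omega\in H^{2n,0}(\overline X)$ lifts to $H^{2n}_c(X,\mathbb C)$, and so does $\overline\omega$.

If the class of $\omega$ vanishes on $X$, pairing it with the lift of $\overline\omega$ gives $\int\omega\wedge\overline\omega=0$, so $\omega=0$. Thus $\mathrm{Sym}^nH^0(K_S)$ embeds in $H^{2n}_!(X,\mathbb C)$. ∎

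## 3. Rigid line bundles on nef and big surfaces

### 3.1. Definitions and main theorem

In this section $Y$ is any Calabi–Yau threefold, and $H$ is a nef and big line bundle on it.

**Notation 3.1.** By the base point free theorem, we may replace $H$ by a multiple so that it is globally generated and $R=\bigoplus_kH^0(kH)$ is generated in degree one. Let $\rho:Y\to\overline Y=\mathrm{Proj}\,R$ be the associated birational contraction, and put $Y^\circ:=Y\setminus\mathrm{Exc}(\rho)$. We write $\mathcal F(k)$ for $\mathcal F\otimes H^k$.

A general $S\in|mH|$ is smooth and connected, with $H^1(\mathcal O_S)=0$. It meets $\mathrm{Exc}(\rho)$ only along finitely many general fibres over the curves of $\rho(\mathrm{Exc}(\rho))$. We call their components the *contracted curves* of $S$. They deform with $S$.

If $f$ is an equation of $S$, we have $H^0(N_{S/Y})=H^0(K_S)=R_m/\mathbb Cf$. Let $\partial:H^0(2K_S)\to H^1(\Omega_S^1)$ be the coboundary of the normal sequence twisted by $K_S$. For $\lambda\in H^{1,1}(S)$, define a symmetric form on $H^0(K_S)$ by
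$$q_\lambda(\xi,\omega):=\int_S\lambda\cup\partial(\xi\omega).$$
The class $\partial(\xi\omega)$ is the contraction of $\omega$ with the Kodaira–Spencer class of $\xi$. So $q_\lambda(\xi,\cdot)\in H^2(\mathcal O_S)$ is, up to sign, the derivative of $\lambda^{0,2}$ in the direction $\xi$. In particular, $L$ is rigid if and only if $q_{c_1(L)}$ is non-degenerate.

**Theorem 3.2.** *Let $m$ be large and let $S_0\in|mH|$ be general.*

1. *There is $\lambda\in H^{1,1}(S_0)$ such that $q_\lambda$ is non-degenerate.*
2. *Let $\Delta\subset|mH|$ be a small ball around $S_0$, and let $\gamma\in H^2(S_0,\mathbb Z)$. There are $S\in\Delta$ and a rigid line bundle $L_0$ on $S$ such that $i_*c_1(L_0)=i_*\gamma$, and such that $L_0$ and $\gamma$ have the same degree on each contracted curve.*

For $H$ ample, the first point is [V06, Proposition 2]. As in that paper, we compare the dimension of the base locus of the quadrics $q_\lambda$ with the rank of the maps $\omega\mapsto\partial(\xi\omega)$. All implied constants below depend only on $(Y,H)$.

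### 3.2. The Jacobian ideal

Let $\Sigma$ be the bundle of first order differential operators on $H$. It fits into the Atiyah sequence
$$0\to\mathcal O_Y\to\Sigma\to T_Y\to0,$$
so it has rank four and trivial determinant. It acts by derivations on the powers of $H$, and the section $1$ acts as the Euler operator.

If $f\in R_m$ defines a smooth surface, then $v\mapsto v(f)$ is a surjection $\Sigma\to\mathcal O_Y(m)$. Define the ideal $J\subset R$ by
$$J_{m+k}:=\{v(f)\mid v\in H^0(\Sigma(k))\}.$$

Let $J^+\subset R_{2m}$ be the kernel of $a\mapsto\partial(a|_S)$. It contains $J_{2m}$, and
$$\dim J^+/J_{2m}\le h^1(T_Y).\tag{3.3}$$
Indeed, $\ker\partial$ is the image of $H^0(T_Y(m)|_S)$. The obstruction to extending such a section to $Y$ lies in $H^1(T_Y)$. An extension lifts to $\Sigma(m)$ because $H^1(mH)=0$. Finally, $fR_m\subset J_{2m}$.

### 3.3. Dimension of the base locus

**Proposition 3.4.** *For $f\in R_m$ general, the cone $Z:=\{\xi\in R_m\mid\xi^2\in J^+\}$ has dimension $O(m^2)$.*

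*Proof.* Take $f_0=f_1\cdots f_m$ with $f_a\in R_1$ general. Its divisor $D=\sum S_a$ has simple normal crossings.

A section $v$ of $\Sigma(m)$ with $v(f_0)=0$ is determined by its symbol, which is a section of $T_Y(-\log D)(D)\simeq\Omega^2_Y(\log D)$. Taking residues, we see that these sections form a space of dimension at most
$$h^0(\Omega_Y^2)+\sum_ah^0(\Omega^1_{S_a})+\sum_{a<b}h^0(\mathcal O_{S_a\cap S_b})=O(m^2).$$
Let $V$ be a complement of this space in $H^0(\Sigma(m))$. For $f$ near $f_0$, the subspaces $V(f)\subset R_{2m}$ have constant dimension. So the dimension of the cone $Z_f:=\{\xi\mid\xi^2\in V(f)\}$ is upper semicontinuous in $f$.

An element of $Z_{f_0}$ vanishes on all the curves $S_a\cap S_b$. Its restriction to $S_a$ is therefore the product of $\prod_{b\ne a}f_b$ with a section of $H|_{S_a}$. Hence $\dim Z_{f_0}=O(m)$, and the same bound holds for $f$ general.

By (3.3), $V(f)$ has codimension $O(m^2)$ in $J^+$. So $Z_f$ is cut out in $Z$ by $O(m^2)$ homogeneous equations, and the proposition follows. ∎

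### 3.4. Rank of multiplication

For $\xi\in R_m\setminus\mathbb Cf$, consider the quotient ideal $I:=(J:\xi)$, and put $h(k):=\dim(R/I)_k$. Set $j:=\lfloor m/3\rfloor$.

**Proposition 3.5.** *Fix $c>0$. If $m$ is large and $f$ is general, then $h(m)\ge cm^2$ for all $\xi\in R_m\setminus\mathbb Cf$.*

This follows from the next two lemmas, by taking $t$ large.

**Lemma 3.6.** *With $e=\dim R_1$, we have $h(j)\le3^{e-1}h(m)+O(m^2)$.*

*Proof.* Consider the exact Koszul complex
$$0\to\mathcal O(-4m)\to\Lambda^3\Sigma(-3m)\to\Lambda^2\Sigma(-2m)\to\Sigma(-m)\to\mathcal O\to0.$$
Its extension class is a linear form $\theta\in H^3(\mathcal O(-4m))=R_{4m}^*$.

After twisting by $kH$, the composite of the three connecting maps is, up to sign, the map $R_k\to R_{4m-k}^*$ given by $x\mapsto\theta(x\,\cdot)$. Its kernel contains $J_k$, with codimension at most
$$h^1(\Lambda^2\Sigma(k-2m))+h^2(\Lambda^3\Sigma(k-3m)).$$
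Take $k=m+j$. By Serre duality, these numbers are dimensions of higher cohomology groups of fixed bundles twisted by positive multiples of the nef class $H$. So they are $O(m^2)$ by [La, Theorem 1.4.40].

It follows that the pairing $(x,y)\mapsto\theta(\xi xy)$ on $R_j\times R_{3m-j}$ has rank at least $h(j)-O(m^2)$. It vanishes for $y\in I$, so its rank is at most $h(3m-j)$.

Finally, $R/I$ is a graded quotient of a polynomial ring in $e$ variables. Macaulay's bound gives $h(k+1)\le\frac{k+e}{k+1}h(k)$, whence $h(3m-j)\le3^{e-1}h(m)$. ∎

**Lemma 3.7.** *Fix an integer $t\geq 1$. If $m$ is large and $f$ is general, then for all $\xi\in R_m\setminus\mathbb Cf$,*
$$h(j)\ge\binom{j+3}{3}-\binom{j-t+3}{3}.$$

*Proof.* Choose a Noether normalization $R'=\mathbb C[x_0,\dots,x_3]\subset R$ with $x_a\in R_1$. The induced map $Y^\circ\to\mathbb P^3$ is quasi-finite. It suffices to show that the elements of $I_j\cap R'$ have a common factor of degree at least $t$. We may assume that this space is non-zero.

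**Step 1.** *Construction of a common factor.*

For $x\in I_j$, write $\xi x=v_x(f)$ with $v_x\in H^0(\Sigma(j))$. For $x,y\in I_j$, the operator $yv_x-xv_y$ kills $f$. It is determined by its symbol, which is a section of
$$T_Y(-\log S)(2j)\simeq\Omega_Y^2(\log S)(2j-m).$$
By Bogomolov–Sommese vanishing [EV, Corollary 6.9], $\Omega^2_Y(\log S)$ contains no big line bundle. As $2j<m$, the symbol is zero.

So the rational section $v:=v_x/x$ of $\Sigma$ does not depend on $x\ne 0$, and $v(f)=\xi$. Each polar divisor of $v$ in $Y^\circ$ dominates a surface of $\mathbb P^3$. Hence the forms $x\in R'$ for which $xv$ is regular on $Y^\circ$ are the multiples of a single form $\tau$. This form divides every element of $I_j\cap R'$.

**Step 2.** *The section $v$ has a pole on $Y^\circ$.*

The complement of $Y^\circ$ in the normal variety $\overline Y$ has codimension at least two. If $v$ had no pole, it would be a degree preserving derivation of $R$. Since $\overline Y$ is not uniruled, every connected linear algebraic group acts trivially on it. So $v$ would be a multiple of the Euler operator, contradicting $\xi\notin\mathbb Cf$.

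**Step 3.** *For $f$ general, $\deg\tau\ge t$.*

Consider all pairs $(\tau,u)$ where $\tau\in R'$ is a non-zero form of degree $k<t$, where $u\in H^0(Y^\circ,\Sigma(k))$, and where $u/\tau$ has a pole on $Y^\circ$. These spaces of sections are finite dimensional, by the codimension bound of Step 2. So the pairs form an algebraic family whose dimension $d$ is independent of $m$.

Fix such a pair, and choose $d+1$ general points of a polar divisor of $u/\tau$. If $u(f)\in\tau R_m$, the leading coefficient of $u/\tau$ kills the $1$-jet of $f$ at each of these points. As $H$ embeds $Y^\circ$, these $d+1$ linear conditions on $f$ are independent for $m\ge4(d+1)$.

By a dimension count, a general $f$ satisfies $u(f)\in\tau R_m$ for none of these pairs. If the form $\tau$ of Step 1 had degree less than $t$, the pair $(\tau,\tau v)$ would contradict this. ∎

### 3.5. Proof of Theorem 3.2

*First point.* Suppose that every $q_\lambda$ is degenerate. Let $\lambda$ belong to the open set where the rank is maximal, and let $\xi\in\ker q_\lambda$. For any $\lambda'$, extend $\xi$ to a holomorphic family $\xi_s\in\ker q_{\lambda+s\lambda'}$. Differentiating $q_{\lambda+s\lambda'}(\xi_s,\xi)=0$ at $s=0$ gives $q_{\lambda'}(\xi,\xi)=0$. So $\xi$ comes from $Z$.

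The pairs $(\lambda,\xi)$ as above with $\xi\ne0$ form a variety of dimension at least $h^{1,1}(S_0)+1$. For $\xi$ fixed, $\lambda$ is orthogonal to $\partial(\xi R_m)$, which has dimension at least $h(m)-h^1(T_Y)$ by (3.3). We obtain
$$\dim Z>\min_\xi h(m)-h^1(T_Y).$$
For $m$ large, this contradicts Propositions 3.4 and 3.5.

*Second point.* We use Green's density argument, in the form given in [V06, §1]. Trivialize the cohomology of the surfaces over $\Delta$. Let $\Omega\subset H^2(S_0,\mathbb R)$ be the cone of classes $\lambda$ which are of type $(1,1)$, with $q_\lambda$ non-degenerate, on some $S\in\Delta$.

The cone $\Omega$ is non-empty by the first point, since real classes are Zariski dense in $H^{1,1}$. It is open, by the implicit function theorem applied to the equation $\lambda^{0,2}=0$ on $\Delta$.

Let $\Theta\subset H^2(S_0,\mathbb R)$ be spanned by the classes coming from $Y$ and by the contracted curves. This rational subspace is non-degenerate, by the Hodge index theorem. Its elements remain of type $(1,1)$ on all of $\Delta$, so $\Omega+\Theta=\Omega$.

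Therefore $\Omega\cap\Theta^\perp$ is a non-empty open cone of $\Theta^\perp$, and it contains an integral class $\gamma_0$. The class $i_*\gamma_0$ is torsion, so after taking a multiple we may assume that it is zero. For $k$ large, $\gamma+k\gamma_0\in\Omega$. The Lefschetz theorem on $(1,1)$-classes provides $L_0$ with this first Chern class. ∎

## 4. Non-vanishing of BPS cohomology for movable classes

### 4.1. The main theorem

**Theorem 4.1.** *Let $Y$ be a Calabi–Yau threefold.*

1. *Let $\mathcal K$ be a closed cone with $\mathcal K\setminus\{0\}$ in the interior of $\mathrm{Mov}(Y)$, and let $r\ge0$. For all but finitely many integral classes $\beta\in\mathcal K$, and every admissible orientation of $M_\beta$, we have $\dim\mathrm{BPS}_\beta\ge\|\beta\|^r$. If $H^1(Y,\mathbb Z/2)=0$, the orientation may be arbitrary.*
2. *For every integral class $\beta\in\mathcal A(Y)$, there is $k\ge1$ such that $\mathrm{BPS}_{jk\beta}\neq0$ for all $j\ge1$ and all admissible orientations.*

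### 4.2. Factorization of a movable class

A rational class $P^2$ may have an irrational square root $P$. We replace the square by a product of two nearby classes.

For $H$ nef and big on a model $Y'$, with contraction $\rho$, consider the cone of classes which are non-negative on every curve not contained in $\mathrm{Exc}(\rho)$. Denote its interior by $\mathcal D_H$.

**Lemma 4.2.** *Let $P$ be a nef and big real class on $Y'$, and put $\delta=P^2$. There are a nef and big line bundle $H$ and a class $D\in\mathcal D_H$ such that:*

1. *$H\cdot D=\delta$, and $D$ is rational if $\delta$ is rational;*
2. *$\delta\cdot E=0$ for every $\rho$-exceptional divisor $E$;*
3. *$D$ has degree zero on the contracted curves of a general $S\in|mH|$.*

*Proof.* The nef cone is locally rational polyhedral inside the big cone [Ka, Theorem 5.7]. So $P$ lies in a rational subspace $W$ in which it has a convex open neighbourhood $W^+$ of nef and big classes.

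A curve has either degree zero on all of $W$ or positive degree on all of $W^+$. Hence the rational classes of $W^+$ all define the same contraction $\rho$ and the same cone $\mathcal D$. As $P$ is a convex combination of such classes, it is pulled back by $\rho$. This gives the second point.

Let $H$ be a line bundle proportional to a class of $W^+$, and let $A$ be any line bundle. For $k$ large and divisible, $A+kH$ is generated by its sections outside $\mathrm{Exc}(\rho)$. So $H\in\mathcal D$, and by convexity $P\in\mathcal D$.

Now suppose that $P\cdot x=0$ for a divisor class $x$. For $H\in W^+$ rational, apply the Hodge index theorem on a smooth $S\in|mH|$. It gives $x^2\cdot H\le0$, with equality only if $x|_S$ is numerically trivial. The linear function $H\mapsto x^2\cdot H$ on $W$ is non-positive near $P$ and vanishes at $P$, so it is zero. Therefore $H\cdot x=0$ for all $H\in W$.

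The symmetric forms $(x,y)\mapsto H\cdot x\cdot y$, for $H\in W$, thus descend to the quotient by the kernel of the form attached to $P$. So does the linear form $\delta$. On this quotient they are non-degenerate for $H$ near $P$. Hence $H\cdot D=\delta$ has a solution $D$ which tends to $P$ as $H$ does.

Take $H$ rational and so close to $P$ that $D\in\mathcal D$. If $\delta$ is rational, rational solutions are dense among all solutions. Rescaling $H$ and $D$ gives the first point.

Finally, a contracted curve $\Gamma\subset S$ lies in an exceptional prime divisor $E$ such that $\rho(E)$ is a curve. The components of the general fibres of $E\to\rho(E)$ are numerically equivalent, as one sees from the Stein factorization of the normalization of $E$. So $S\cdot E$ is a positive multiple of $\Gamma$. Since $D\cdot S\cdot E=m\,\delta\cdot E=0$, we get the third point. ∎

### 4.3. Proof of Theorem 4.1

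*First point.* By compactness, it suffices to treat a conical neighbourhood of a class $\delta$ in the interior of $\mathrm{Mov}(Y)$. By Proposition A.1, we have $\delta=P^2$ on a model $Y'$. Take $H$ and $D$ as in Lemma 4.2, with $H$ normalized as in Notation 3.1.

Since $\delta$ is positive on every prime divisor, $\rho$ is small. A general $S_0\in|mH|$ is then contained in the complement of $\mathrm{Exc}(\rho)$, where $H$ is very ample. By the Lefschetz theorem for quasi-projective varieties [GM, Part II, §1.2], the map $H_k(S_0,\mathbb Z)\to H_k(Y',\mathbb Z)$ is bijective for $k=1$ and onto for $k=2$.

In particular $H^2(Y',\mathbb R)$ injects into $H^2(S_0,\mathbb R)$. By the Hodge index theorem, multiplication by $H$ is then an isomorphism $H^2(Y',\mathbb R)\to H_2(Y',\mathbb R)$. So $H\cdot\mathcal D_H$ is an open cone containing $\delta$. We may assume that it contains $\mathcal K\setminus\{0\}$.

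Fix $m$ so large that Theorem 3.2 applies and that $p=h^0(mH)-1$ satisfies $2(p-1)>r$. The subgroup $mH\cdot\mathrm{Pic}(Y')$ has finite index in $H_2(Y',\mathbb Z)$. Choose representatives $\beta_1,\dots,\beta_s$ of its cosets. Theorem 3.2 gives surfaces $S_a\in|mH|$ and rigid line bundles $L_a$ on them with $i_*c_1(L_a)=\beta_a$. As the $S_a$ are close to $S_0$, they avoid $\mathrm{Exc}(\rho)$, and the sets $S_a\setminus U$ are finite.

Let $\beta\in\mathcal K$ be integral, and write $\beta=\beta_a+mH\cdot A$ with $A\in\mathrm{Pic}(Y')$. Put $L:=L_a+A|_{S_a}$. This line bundle is rigid, and $i_*c_1(L)=\beta$.

Since $\mathcal K$ is closed, there is $c>0$ such that $A-2c\|\beta\|H\in\mathcal D_H$ when $\|\beta\|$ is large. So $L-c\|\beta\|H$ is nef on $S_a$ when $\|\beta\|$ is large. Then $L-K_{S_a}-4H$ is nef. It follows that $L$ is very ample and that Assumption 2.4 holds. By Riemann–Roch,
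$$n=p+\tfrac12L\cdot(L-K_{S_a})\ge c'\|\beta\|^2$$
for a constant $c'>0$. Theorem 2.5 now gives
$$\dim\mathrm{BPS}_\beta\ge\frac{n^{p-1}}{(p-1)!}\ge\|\beta\|^r$$
for $\|\beta\|$ large.

Assume finally that $H^1(Y,\mathbb Z/2)=0$. Admissibility was only used to show that $\varepsilon$ is trivial on the fibres of $\pi$. For any orientation, its restriction to a fibre is a monodromy invariant class in $H^1(C,\mathbb Z/2)$. By the Picard–Lefschetz formula, this class vanishes on the vanishing cycles of a Lefschetz pencil in $|L|$. These cycles generate $H_1(C,\mathbb Z/2)$, because $H_1(S_a,\mathbb Z/2)=0$. So the restriction is trivial.

*Second point.* Let $\delta$ be the real class of $\beta$. Take $H$ and a rational $D$ as in Lemma 4.2. Theorem 3.2, applied with $\gamma=0$, gives $S\in|mH|$, with $S\setminus U$ finite, and a rigid $L_0$ on $S$. We have $i_*c_1(L_0)=0$, and $L_0$ has degree zero on the contracted curves.

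Choose $k_0\geq 1$ so divisible that $(k_0/m)D$ is the class of a line bundle $A$ with $S\cdot A=k_0\beta$ in integral homology. Then $L:=L_0+jA|_S$ is rigid, and $i_*c_1(L)=jk_0\beta$.

The surface $S$ is minimal of general type, since $K_S=mH|_S$. Its canonical model $\overline S$ has Du Val singularities, and $S\to\overline S$ contracts exactly the contracted curves. The bundles $L_0$, $A|_S$ and $K_S$ have degree zero on these curves, so they descend to $\overline S$.

For small $\eta>0$, we have $A-\eta H\in\mathcal D_H$, so $A-\eta H$ is nef on $S$. Thus $A$ descends to an ample line bundle on $\overline S$. Consequently there is $j_0$ such that Assumption 2.4 holds for all $j\ge j_0$. Theorem 2.5 gives the result with $k=j_0k_0$. ∎

**Remark 4.3.** The proof also shows that each of the classes obtained is represented on $Y$ by a smooth connected curve at which the Hilbert scheme is smooth.

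## 5. Examples: two threefolds of Picard number two

### 5.1. A complete intersection in $\mathbb P^3\times\mathbb P^3$

Let $Y$ be a general complete intersection of bidegrees $(1,1)$, $(1,1)$ and $(2,2)$, with hyperplane classes $H_1,H_2$. It is simply connected.

By Oguiso [Og], the closed movable cone of divisors is spanned by $(3+2\sqrt2)H_1-H_2$ and $(3+2\sqrt2)H_2-H_1$. These classes are eigenvectors of a birational automorphism, with positive eigenvalues different from $1$. They therefore have volume zero, and they also span the pseudo-effective cone.

Writing $d_a=H_a\cdot\beta$, we find
$$\mathrm{Mov}(Y)=\{d_1,d_2\ge0,\ \ d_1^2-6d_1d_2+d_2^2\le0\}.$$
Both boundary rays are irrational. So the first point of Theorem 4.1 gives a tower on every rational ray of $\mathrm{Mov}(Y)$, for any orientations.

### 5.2. The elliptic fibration over $\mathbb P^2$

Let $Y\to\mathbb P^2$ be a general Calabi–Yau Weierstrass model. Denote by $E$ the section and by $F$ the pull-back of a line, and put $H=E+3F$. The nef cone is spanned by $H$ and $F$, and the pseudo-effective cone by $E$ and $F$. We have $H^3=9$, $H^2F=3$, $HF^2=1$ and $F^3=0$.

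In the coordinates $(a,b)=(H\cdot\beta,F\cdot\beta)$, the square of $xH+yF$ is $\big((3x+y)^2,\ 3x^2+2xy\big)$. Hence
$$\mathrm{Mov}(Y)=\{a\ge3b\ge0\},\qquad\mathcal A(Y)=\{a\ge3b>0\}.$$

The boundary ray $a=3b$ is covered by the second point of Theorem 4.1. Here Theorem 3.2 is applied to the non-ample class $H$, which contracts $E$. The only remaining ray is that of the elliptic fibre. Its genus zero invariants are well known to equal $-\chi(Y)=540$ (see [CMWW]), so it carries a tower as well.

## Appendix A. Interior movable classes are squares

The following statement was argued on physical grounds in [AHR]. It follows from the work of Lehmann–Xiao [LX] and the minimal model program. We include a direct proof.

**Proposition A.1.** *The interior of $\mathrm{Mov}(Y)$ is contained in $\mathcal A(Y)$.*

*Proof.* Let $\delta$ be an interior class. The pseudo-effective classes $x$ with $x\cdot\delta=1$ form a compact set. On this set the volume attains its maximum at a big class $P$.

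By [BFJ], the volume is of class $C^1$ on the big cone, and its differential at a nef and big class $Q$ is $3Q^2$. By Lagrange's rule and homogeneity, $d\,\mathrm{vol}_P=c\,\delta$ with $c=3\,\mathrm{vol}(P)>0$.

Represent $P$ by an effective real divisor $D$, and run the minimal model program for the klt pair $(Y,\eta D)$, with $\eta>0$ small. Its flips are flops, and they preserve the volume function. If the program reached a divisorial contraction, with exceptional divisor $E$, then $\mathrm{vol}(P+tE)$ would be constant for $t$ near $0$. We would get $\delta\cdot E=0$, which is impossible.

So the program ends with a model on which $P$ is nef. On this model $\delta=(3/c)P^2$. ∎

**Remark A.2.** By [LX], a movable curve class is either the positive self-intersection of a big movable divisor class, or orthogonal to a non-zero class of the closed movable cone of divisors. In the first case the divisor class becomes nef on a model, so the curve class belongs to $\mathcal A(Y)$. This gives the description of the remaining rays stated in the introduction.
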